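\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Kbar}{\overline{K}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divisor}{\operatorname{div}}

\numberwithin{equation}{section}
\subjclass[2020]{11G10, 11G50, 14G17, 14K12}

\begin{document}

\title[Integral torsion points and logarithmic derivatives]{Integral torsion points over function fields via logarithmic derivatives}
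\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the function field analogue of Ih's conjecture due to de Jong, Looper and Shokrieh: in characteristic $p$, the prime-to-$p$ torsion points of an abelian variety that are integral with respect to a non-special divisor are not Zariski dense. A single logarithmic derivative takes the place of the Tate--Voloch type theorem in the original proof. No local heights, Berkovich spaces or equidistribution theorems are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $D$ be an effective divisor on an abelian variety over a number field, and suppose that some component of $D$ is not a torsion translate of an abelian subvariety. Ih's conjecture \cite[\S3]{BIR} predicts that, for any finite set of places $S$, the torsion points that are $S$-integral with respect to $D$ lie in a proper closed subset. Baker, Ih and Rumely \cite{BIR} proved this for elliptic curves, and Petsche \cite{Pet} treated elliptic curves over function fields.

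\subsection{The main result}

The subject of this paper is the following theorem. Special subvarieties and integral points are defined in \S\ref{sec:prelim}.

\begin{mainthm}
Let $K$ be a function field in one variable over a perfect field $k$ of characteristic $p>0$, and let $S$ be a finite set of places of $K$. Let $A$ be an abelian variety over $K$, with a model $\A$. Let $D$ be an effective divisor on $A_{\Kbar}$ having an irreducible component that is not $\Kbar/\overline{k}$-special. Then the prime-to-$p$ torsion points of $A(\Kbar)$ that are $S$-integral with respect to $D$ and $\A$ lie in a proper Zariski closed subset of $A_{\Kbar}$.
\end{mainthm}

For finite $k$ this is the main theorem of de Jong, Looper and Shokrieh \cite{dJLS}. The argument given here makes no use of the finiteness of $k$.

\subsection{Ingredients of the proof}

Suppose that $D$ is prime and not special, and that the $S$-integral prime-to-$p$ torsion points $x$ are dense. Choose a rational function $f$ whose only pole is along $D$. After enlarging $S$, all poles of the algebraic functions $f(x)\in\Kbar$ lie above $S$. The proof then has three steps.

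\begin{enumerate}
\item After an isogeny, and after passing to a component of the preimage of $D$, there is a separably closed field $F$ such that $A$ is defined over $F^p$, while $D$ is defined over $F$ but not over $F^p$.
\item Differentiating the coefficients of a local equation $z$ of $D$ now gives a second function $\varphi=\partial z/z$ with a pole along $D$. Each $x$ is rational over $F^p$, so $\varphi(x)$ is the logarithmic derivative of $z(x)$. For a suitable derivation $\partial$, it therefore has \emph{no} poles above $S$.
\item Thus $f$ and $\varphi$ both have a pole along $D$, but $f(x)$ and $\varphi(x)$ never have a pole in common. Siu's inequality turns this into a dense set of small points on $D$.
\end{enumerate}

The last conclusion contradicts the geometric Bogomolov conjecture for divisors, proved by Yamaki \cite{Yam}. Beyond textbook material, we quote only Yamaki's theorem and the semistable reduction theorem. Both are also used in \cite{dJLS}.

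\subsection{Relation to earlier work}

The plan of showing that $D$ has small points and then applying Yamaki's theorem comes from \cite{dJLS}, as does the use of tame ramification. In that paper the places in $S$ are controlled by a Tate--Voloch type theorem, proved with ultrafields, the Riemann hypothesis over finite fields and the Pink--R\"ossler classification of invariant subvarieties \cite{PR}. The height of $D$ is then computed using equidistribution on Berkovich spaces \cite{Fab,Gub08}, normalized local heights and a Mahler measure formula \cite{CLT}. The later work \cite{dJLaS} on logarithmic equidistribution also goes through Tate--Voloch type theorems at finite places. We neither use nor reprove these intermediate results, which are of interest in their own right.

The techniques we use have the following origins. Pulling back by Verschiebung, descending to fields of $p^n$-th powers and differentiating equations is a method from the work of Voloch and Abramovich--Voloch on rational and integral points in characteristic $p$ \cite{Vol91,AV,Vol95}. Step (2) is a form of the classical lemma on the logarithmic derivative. Measuring common zeros or poles on a blow-up follows Silverman \cite{Sil}. Step (3) is a geometric instance of the variational argument of Szpiro--Ullmo--Zhang and Yuan \cite{SUZ,Yuan} that underlies \cite{Fab,Gub08,CLT}, followed by a direct proof that a divisor of height zero has small points (compare \cite[Corollary~4.4]{Gub07}). The new point is that steps (1) and (2) convert $S$-integrality into an exact disjointness at \emph{all} places, so that there is no local contribution left to estimate.

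\subsection{Structure of the paper}

Definitions and the two quoted theorems are collected in \S\ref{sec:prelim}. Steps (1), (2) and (3) are carried out in \S\ref{sec:descent}, \S\ref{sec:logder} and \S\ref{sec:poles}, and are combined in \S\ref{sec:proof}.

\section{Preliminaries} \label{sec:prelim}

Let $C$ be the smooth projective curve with function field $K$. A \emph{model} $\A$ of $A$, as in the Main Theorem, is a $C$-scheme of finite type with generic fiber $A$. If $D$ is defined over $K$, a point $x\in A(\Kbar)$ is \emph{$S$-integral} with respect to $D$ and $\A$ when the closures of $x$ and of $|D|$ in $\A$ meet only above $S$. In general one first passes to a finite extension of $K$ over which $D$ is defined.

Replacing $K$ by $K\overline{k}$, and $S$ by the set of places above it, preserves integrality. \emph{We therefore assume from now on that $k$ is algebraically closed.} A \emph{pole} of an element $u\in\Kbar$ is a place of $\Kbar/k$ at which $u$ has negative valuation.

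\subsection{Special subvarieties}

Let $A$ be an abelian variety over $\Kbar$.

\begin{definition}
An irreducible closed subvariety of $A$ is \emph{$\Kbar/k$-special}, or simply \emph{special}, if it has the form $G+\theta(X_0\otimes_k\Kbar)+\tau$. Here $G\subseteq A$ is an abelian subvariety, $\tau$ is a torsion point, $X_0$ is a closed subvariety of an abelian variety $A_0$ over $k$, and $\theta\colon A_0\otimes_k\Kbar\to A$ is a homomorphism.
\end{definition}

Every such $\theta$ factors through the $\Kbar/k$-trace of $A$ by a homomorphism defined over $k$. So this agrees with the definition in \cite{Yam,dJLS}.

\begin{lem} \label{lem:special}
Let $\pi\colon A\to A'$ be a surjective homomorphism of abelian varieties over $\Kbar$. Let $D\subseteq A$ and $D'\subseteq A'$ be prime divisors with $\pi(D)=D'$. Then $D$ is special if and only if $D'$ is special.
\end{lem}

\begin{proof}
Images of special subvarieties are clearly special. Conversely, suppose that $D'=G'+\theta(X_0\otimes_k\Kbar)+\tau'$. By Poincar\'e reducibility there is a homomorphism $\rho\colon A'\to A$ with $\pi\rho=[n]$ for some $n\ge1$. Let $G$ be the reduced identity component of $\pi^{-1}(G')$, let $X_1=[n]^{-1}(X_0)$, and choose $\tau''$ with $n\tau''=\tau'$. Then
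\[ W=G+\rho\theta(X_1\otimes_k\Kbar)+\rho(\tau'') \]
maps onto $D'$. As $G$ contains the reduced identity component of $\Ker\pi$, the set $\pi^{-1}(D')=W+\Ker\pi$ is a finite union of torsion translates of $W$. It is thus a finite union of special subvarieties, and its irreducible component $D$ is one of them.
\end{proof}

Let $\hat h$ be the N\'eron--Tate height of a symmetric ample line bundle on $A$. A subvariety $X\subseteq A$ \emph{has dense small points} if $\{x\in X(\Kbar):\hat h(x)\le\epsilon\}$ is Zariski dense in $X$ for every $\epsilon>0$.

\begin{thm}[Yamaki {\cite[Theorem~5.7]{Yam}}] \label{thm:yamaki}
A prime divisor on $A$ that has dense small points is special.
\end{thm}

See \cite{XY} for subvarieties of any dimension, and \cite{LLY} for another proof.

\subsection{Prime-to-$p$ torsion}

We write $A_{p'}\subseteq A(\Kbar)$ for the group of torsion points of order prime to $p$. It is Zariski dense. It is also divisible, so an isogeny $B\to A$ maps $B_{p'}$ onto $A_{p'}$. If $A$ is defined over a separably closed field $F\subseteq\Kbar$, then $A_{p'}\subseteq A(F)$, since $A[n]$ is \'etale for $p\nmid n$.

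\begin{thm}[Grothendieck, Raynaud] \label{thm:tame}
Let $A$ be an abelian variety over a function field $K'$ in one variable over $k$. Assume that the points of $A[\ell]$ are $K'$-rational for some odd prime $\ell\ne p$. Then for every $x\in A_{p'}$ the separable extension $K'(x)/K'$ is tamely ramified at all places.
\end{thm}

\begin{proof}
By \cite[Expos\'e~IX, 4.7 and 3.5]{SGA7}, $A$ has semistable reduction everywhere, and inertia groups act unipotently on the Tate module $T_q(A)$ for each prime $q\neq p$. They thus act on it through pro-$q$ groups, so wild inertia acts trivially.
\end{proof}

\subsection{Stabilizers}

Let $D$ be an effective divisor on an abelian variety $A$ over any field. We write $\Stab(D)\subseteq A$ for its \emph{scheme-theoretic} stabilizer under translation \cite[Expos\'e~VIII, 6.5(e)]{SGA3}. By faithfully flat descent, $D$ is the pullback of a unique effective divisor $D/\Stab(D)$ on the abelian variety $A/\Stab(D)$, which is prime if $D$ is. These constructions commute with extension of the ground field. A surjective homomorphism of abelian varieties $\pi\colon B\to A$ is faithfully flat, whence
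\begin{equation} \label{eq:stab}
\Stab(\pi^*D)=\pi^{-1}(\Stab(D)).
\end{equation}
In particular $D/\Stab(D)$ has trivial stabilizer, and so is ample by \cite[\S6, Application~1]{Mum}.

\section{Fields of definition of a divisor} \label{sec:descent}

The aim of this section is to show that, up to isogeny, a non-special divisor is inseparable over a field of definition of the ambient abelian variety.

For $n\in\zz$, let $F_n=(K^{\mathrm{sep}})^{p^n}$ be the separable closure of $K^{p^n}$ in $\Kbar$. We have
\[ F_{n+1}=F_n^p,\qquad \bigcup_nF_n=\Kbar,\qquad \bigcap_nF_n=k. \]
For the last equality, let $u$ lie in every $F_n$. For $n\ge0$ the element $u^{1/p^n}$ is both separable and purely inseparable over $K(u)$, so it lies in $K(u)$. Hence $u$ has no poles.

\begin{lem} \label{lem:constant}
Let $D$ be an ample prime divisor on an abelian variety $A$ over $\Kbar$. Assume that for every $n$ the pair $(A,D)$ descends to $F_n$, that is, it is isomorphic to the base change of such a pair over $F_n$. Then $D$ is special.
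\end{lem}

\begin{proof}
View $V=H^0(A,\mathcal{O}(3D))$ as a space of functions on $A\setminus D$. As $A_{p'}$ is dense, there are points $x_0,\dots,x_N\in A_{p'}\setminus D$ and a basis $f_0,\dots,f_N$ of $V$ with $f_i(x_j)=\delta_{ij}$. Since $3D$ is very ample \cite[\S17]{Mum}, the $f_i$ embed $A$ in $\pp^N_{\Kbar}$.

For any descent of $(A,D)$ to $F_n$, all points of $A_{p'}$ are $F_n$-rational. In particular the $x_j$ are, so the dual basis $(f_i)$ is defined over $F_n$. The embedding therefore sends $A_{p'}$ into $\bigcap_n\pp^N(F_n)=\pp^N(k)$. Thus $A\subseteq\pp^N_{\Kbar}$ and the graphs of its group operations have dense sets of $k$-points, and so are defined over $k$. Finally $\sum_if_i=1$, so $3D$ is cut out by the sum of the coordinates. Hence $D$ is defined over $k$ as well.
\end{proof}

\begin{prop} \label{prop:descent}
Let $D$ be a non-special prime divisor on an abelian variety $A$ over $\Kbar$. Then there exist a field $F=F_n$, an abelian variety $B$ over $F^p$, an isogeny $\pi\colon B_{\Kbar}\to A$, and a prime component $E$ of $\pi^*D$ that is defined over $F$ but not over $F^p$.
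\end{prop}

\begin{proof}
Let $(A',D')$ be the quotient of $(A,D)$ by $\Stab(D)$. The prime divisor $D'$ is ample, and it is not special by Lemma~\ref{lem:special}. By Lemma~\ref{lem:constant}, there is an $r$ such that $(A',D')$ does not descend to $F_r$.

The abelian variety $A$ is defined over $F_j$ for some $j\le r$. Its Frobenius twist $A^{(p^{r-j})}$ is obtained by raising the coefficients of its equations to the power $p^{r-j}$, so it comes from an abelian variety $B$ over $F_r$. Let $\pi\colon B_{\Kbar}\to A$ be the iterated Verschiebung.

By \eqref{eq:stab}, the quotient of $(B_{\Kbar},\pi^*D)$ by $\Stab(\pi^*D)$ is again $(A',D')$. It follows that the divisor $\pi^*D$ is not defined over $F_r$, and hence neither is one of its prime components $E$. Let $n<r$ be the largest integer such that $E$ is defined over $F_n$, and extend the scalars of $B$ from $F_r$ to $F_{n+1}$.
\end{proof}

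\section{Logarithmic derivatives at torsion points} \label{sec:logder}

In this section we construct a function that has a pole along the divisor $E$ just found, but whose values at torsion points have no poles above $S$.

\begin{prop} \label{prop:logder}
Let $F=F_n$, let $B$ be an abelian variety over $F^p$, and let $E$ be a prime divisor on $B_{\Kbar}$ that is defined over $F$ but not over $F^p$. Let $S$ be a finite set of places of $K$. Then there exist a dense open subset $U\subseteq B_{\Kbar}$ and a regular function $\varphi$ on $U$ such that
\begin{itemize}
\item[(i)] $\varphi$ has a pole along $E$;
\item[(ii)] for every $x\in B_{p'}\cap U$, the value $\varphi(x)$ has no pole above $S$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Spec R\subseteq B$ be an affine open subset meeting $E$, and put $R_F=F\otimes_{F^p}R$. Let $I\subseteq R_F$ be the ideal of $E$, and let $J$ be the $F$-span of $I\cap R$. The hypothesis on $E$ says that $J\ne I$. Fix a basis of $R$ over $F^p$; it is also a basis of $R_F$ over $F$. Choose $z\in I\setminus J$ with as few nonzero coordinates as possible, and scale it so that one coordinate equals $1$.

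Let $K'\subseteq F$ be a finite separable extension of $K^{p^n}$ over which $B_F$, the function $z$ and the points of $B[\ell]$ are defined, for some odd prime $\ell\neq p$. The places of $\Kbar$ above $S$ restrict to a finite set $S'$ of places of $K'$. Choose a nonzero differential $\omega\in\Omega_{K'/k}$ with a pole at every place of $S'$, and define a derivation $\partial$ of $F$ by $du=(\partial u)\,\omega$. Its kernel is $F^p$. Extend it to the derivation $\partial\otimes\mathrm{id}$ of $R_F$, which acts coordinatewise. We set
\[ \varphi=\partial z/z, \]
and let $U$ be the open subset of $\Spec(\Kbar\otimes_{F^p}R)$ where $z\ne0$.

(i) As $z$ vanishes on $E$, it suffices to show that $\partial z\notin I$. We have $\partial z\ne0$, because $z\notin R$. Since $\partial 1=0$, the support of $\partial z$ in our basis is strictly contained in that of $z$. For a suitable $a\in F$, the same is then true of $z-a\,\partial z$. If $\partial z$ were in $I$, both of these elements would lie in $J$ by minimality. This would give $z\in J$, a contradiction.

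(ii) The point $x$ is rational over $F^p$, so evaluation at $x$ maps $R$ into $\Ker\partial$ and hence commutes with $\partial$. Writing $u=z(x)\in K'(x)^\times$, we get
\[ \varphi(x)=\frac{\partial u}{u}=\frac{du/u}{\omega}. \]
Let $w$ be a place of $K'(x)$ above a place $v\in S'$, with ramification index $e$. The differential $du/u$ has at most a simple pole at $w$. By Theorem~\ref{thm:tame} the ramification is tame, so
\[ \ord_w(\omega)+1=e\,(\ord_v(\omega)+1)\le0 . \]
Thus $\omega$ has a pole at $w$, and $\ord_w(\varphi(x))\ge0$.
\end{proof}

\section{Common poles and small points} \label{sec:poles}

We now produce small points on a divisor, using intersection theory on projective varieties over $k$.

\subsection{Siu's inequality}

The next lemma is due to Siu \cite{Siu}. We recall the standard proof \cite[Theorem~2.2.15]{Laz}, which works in any characteristic.

\begin{lem} \label{lem:siu}
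Let $P$ and $Q$ be nef Cartier divisors on an integral projective $k$-variety $X$ of dimension $d\geq 2$. If $P^d>d\,P^{d-1}\cdot Q$, then some positive multiple of $P-Q$ has a nonzero section.
\end{lem}

\begin{proof}
After adding the same small ample $\mathbb{Q}$-divisor to $P$ and $Q$ and scaling, we may assume that both are very ample. Fix $Q_0\in|Q|$. Some section of $\mathcal{O}(Q)$ vanishes at no associated point of $Q_0$, so $h^0(Q_0,nP-jQ)\le h^0(Q_0,nP)$ for $j\ge0$. Applying the restriction sequence for $Q_0$ a total of $n$ times gives
\[ h^0(X,nP-nQ)\ge h^0(X,nP)-n\,h^0(Q_0,nP). \]
The right hand side equals $(P^d-d\,P^{d-1}\cdot Q)\,n^d/d!+O(n^{d-1})$.
\end{proof}

\subsection{A criterion for small points}

\begin{prop} \label{prop:poles}
Let $E$ be a prime divisor on an abelian variety $B$ over $\Kbar$, and let $f$ and $\varphi$ be rational functions on $B$ that both have a pole along $E$. Assume that there is a Zariski dense set $T$ of torsion points such that, for every $x\in T$, the functions $f$ and $\varphi$ are regular at $x$ and the values $f(x),\varphi(x)\in\Kbar$ have no common pole. Then $E$ has dense small points.
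\end{prop}

\begin{proof}
Let $g=\dim B$, and let $\iota\colon B\to\pp^N$ be an embedding given by a symmetric very ample line bundle $L$. After a finite extension of $K$, which only rescales heights, we may regard $B,E,f,\varphi,\iota$ as defined over $K=k(C)$. Let $h$ be the Weil height given by $\iota$, and let $\hat h$ be the N\'eron--Tate height of $L$. Fix an integer $c$ with $|h-\hat h|<c$ on $B(\Kbar)$. Below, $m$ is a positive integer, and implied constants do not depend on $m$.

\smallskip\noindent\emph{Step 1: models.}
Let $\Pi$ be the blow-up of $\pp^1_k\times\pp^1_k$ at $(\infty,\infty)$, and let $V\subseteq B$ be the domain of definition of the rational map $(f,\varphi)\colon B\dashrightarrow\Pi$. It contains $T$. It also contains the generic point of $E$, as $B$ is normal and $\Pi$ is proper. Let
\[ X\subseteq C\times\pp^N_k\times\Pi,\qquad X_m\subseteq X\times\pp^N_k \]
be the closures of $V$, embedded by $(\iota,(f,\varphi))$ and by $(\iota,(f,\varphi),\iota\circ[m])$ respectively. These are integral projective $k$-varieties of dimension $g+1$. Their generic fibers over $C$ map to $B$, isomorphically over $V$.

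On $X$, let $\Phi$ be the pullback of a point of $C$, let $L_1$ be the pullback of a hyperplane, and let $M$ be the pullback of the exceptional curve of $\Pi$. We use the same letters for divisor classes on $X$ and for their pullbacks to $X_m$. On $X_m$, let $L_m$ be the pullback of a hyperplane in the last factor. The classes $\Phi,L_1,L_m$ are nef. The Cartier divisor $M$ is effective, and since $f$ and $\varphi$ have poles along $E$, it contains the closure $Y_m\subseteq X_m$ of $E\cap V$.

For $x\in V(\Kbar)$, the closure $C_x$ of $x$ in $X_m$ is a curve, and
\begin{equation} \label{eq:heights}
h(x)=\frac{L_1\cdot C_x}{\Phi\cdot C_x},\qquad h(mx)=\frac{L_m\cdot C_x}{\Phi\cdot C_x}.
\end{equation}
For $x\in T$, the hypothesis says that $C_x$ is disjoint from $M$.

\smallskip\noindent\emph{Step 2: a crude bound.}
We claim that for $0\le i\le g$ and fixed nef classes $G_j$ on $X$ we have
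\begin{equation} \label{eq:crude}
0\le L_m^i\cdot G_1\cdots G_{g+1-i}=O(m^{2i}).
\end{equation}
Indeed, $h(mx)\le m^2\hat h(x)+c\le m^2(h(x)+2c)$. So by \eqref{eq:heights} the class
\[ m^2(L_1+2c\,\Phi)-L_m \]
has nonnegative degree on every $C_x$. By Bertini's theorem, the intersection of general members of $g$ very ample linear systems on $X_m$ is an irreducible curve, not contained in a given proper closed subset. It has positive degree against $\Phi$, so it dominates $C$ and is one of the $C_x$. By continuity, the displayed class is nonnegative against any product of $g$ nef classes. Replacing the factors $L_m$ in \eqref{eq:crude} by $m^2(L_1+2c\,\Phi)$, one at a time, proves the claim.

\smallskip\noindent\emph{Step 3: a better bound for $Y_m$.}
Write $M\sim P-Q$ with $P$ and $Q$ ample on $X$. For $x\in T$ we have $M\cdot C_x=0$, and $h(mx)<c$ because $mx$ is torsion. Hence
\[ L_m+mM-c\,\Phi\ \sim\ (L_m+mP)-(mQ+c\,\Phi) \]
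has negative degree on $C_x$. The union of these curves is dense in $X_m$, so no positive multiple of this class has a nonzero section. Lemma~\ref{lem:siu} gives
\[ (L_m+mP)^{g+1}\le(g+1)\,(L_m+mP)^g\cdot(mQ+c\,\Phi). \]
The left hand side is at least $(g+1)\,m\,L_m^g\cdot P$. By \eqref{eq:crude}, the right hand side equals $(g+1)\,m\,L_m^g\cdot Q+O(m^{2g})$. As $L_m$ is nef and $Y_m$ is a component of $M$, we obtain
\begin{equation} \label{eq:saving}
L_m^g\cdot Y_m\le L_m^g\cdot M=O(m^{2g-1}).
\end{equation}

\smallskip\noindent\emph{Step 4: small points.}
Let $Z$ be a proper closed subset of $E$ containing $E\setminus V$. Choose $g-1$ general hyperplanes of $\pp^N_k$. They have no common point on $\iota([m]Z)$, because $\dim Z\le g-2$ and the hyperplanes defined over $k$ are Zariski dense among all hyperplanes. Pulled back from the last factor, they cut $Y_m$ properly, in an effective $1$-cycle $\Gamma$. By \eqref{eq:saving}, and by computing on the generic fiber,
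\[ L_m\cdot\Gamma=O(m^{2g-1}),\qquad \Phi\cdot\Gamma=([m]^*L)^{g-1}\cdot E\ge m^{2g-2}. \]
The components of $\Gamma$ that dominate $C$ are curves $C_x$ with $x\in(E\setminus Z)(\Kbar)$. The others have degree zero against $\Phi$ and nonnegative degree against $L_m$. By \eqref{eq:heights}, one of these points $x$ satisfies
\[ h(mx)\le\frac{L_m\cdot\Gamma}{\Phi\cdot\Gamma}=O(m), \]
and then $\hat h(x)=\hat h(mx)/m^2=O(1/m)$. Since $Z$ and $m$ are arbitrary, $E$ has dense small points.
\end{proof}

\section{Proof of the Main Theorem} \label{sec:proof}

No integral point is lost if we remove components of $D$, enlarge $S$, or pass to a finite extension of $K$. So we may assume that $D$ is prime and not special.

Choose $a\in A(\Kbar)$ with $D+a\ne D$. By the theorem of the square there is a rational function $f$ with
\[ \divisor(f)=(D+a)+(D-a)-2D . \]
It has a pole along $D$ and no other. Extend $K$ so that $D$ and $f$ are defined over $K$. Then enlarge $S$ so that, over $C\setminus S$, the model $\A$ is an abelian scheme and $f$ has no pole along a fiber. Over $C\setminus S$, the function $f$ is now regular away from the closure of $D$. If $x$ is $S$-integral, its closure there is finite over $C\setminus S$ and $f$ is regular along it. Hence all poles of $f(x)$ lie above $S$.

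Suppose that the set $T_0$ of $S$-integral points in $A_{p'}$ is Zariski dense. Take $F$, $B$, $\pi$ and $E$ as in Proposition~\ref{prop:descent}, and then $U$ and $\varphi$ as in Proposition~\ref{prop:logder}. The isogeny $\pi$ maps $B_{p'}$ onto $A_{p'}$, so the set
\[ T=\{y\in B_{p'}\cap U:\pi(y)\in T_0\} \]
is Zariski dense in $B_{\Kbar}$. The functions $f\circ\pi$ and $\varphi$ both have a pole along $E$, and both are regular at each $y\in T$. Every pole of $f(\pi(y))$ lies above $S$, and no pole of $\varphi(y)$ does.

By Proposition~\ref{prop:poles}, the divisor $E$ has dense small points. By Theorem~\ref{thm:yamaki} it is special, and by Lemma~\ref{lem:special} so is $D=\pi(E)$. This contradiction proves the Main Theorem. \qed

\begin{thebibliography}{99}

\bibitem{AV} D.~Abramovich and J.~F.~Voloch, \emph{Toward a proof of the Mordell--Lang conjecture in characteristic $p$}, Internat. Math. Res. Notices (1992), no.~5, 103--115.

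\bibitem{BIR} M.~Baker, S.~Ih and R.~Rumely, \emph{A finiteness property of torsion points}, Algebra Number Theory \textbf{2} (2008), 217--248.

\bibitem{CLT} A.~Chambert-Loir and A.~Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier \textbf{59} (2009), 977--1014.

\bibitem{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes II} (SGA~3), Lecture Notes in Math. 152, Springer, 1970.

\bibitem{Fab} X.~Faber, \emph{Equidistribution of dynamically small subvarieties over the function field of a curve}, Acta Arith. \textbf{137} (2009), 345--389.

\bibitem{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I} (SGA~7~I), Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Gub07} W.~Gubler, \emph{The Bogomolov conjecture for totally degenerate abelian varieties}, Invent. Math. \textbf{169} (2007), 377--400.

\bibitem{Gub08} W.~Gubler, \emph{Equidistribution over function fields}, Manuscripta Math. \textbf{127} (2008), 485--510.

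\bibitem{dJLaS} R.~de Jong, J.~Laga and F.~Shokrieh, \emph{On logarithmic equidistribution of torsion points on abelian varieties}, arXiv:2611.35871.

\bibitem{dJLS} R.~de Jong, N.~Looper and F.~Shokrieh, \emph{Integral torsion points on abelian varieties over function fields}, arXiv:2601.19757.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LLY} A.~Lin, F.~Lu and J.~W.~Yap, \emph{Uniform height gaps in arbitrary characteristics}, arXiv:2610.11905.

\bibitem{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Pet} C.~Petsche, \emph{Nonarchimedean equidistribution on elliptic curves with global applications}, Pacific J. Math. \textbf{242} (2009), 345--375.

\bibitem{PR} R.~Pink and D.~R\"ossler, \emph{On $\psi$-invariant subvarieties of semiabelian varieties and the Manin--Mumford conjecture}, J. Algebraic Geom. \textbf{13} (2004), 771--798.

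\bibitem{Sil} J.~H.~Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem{Siu} Y.-T.~Siu, \emph{An effective Matsusaka big theorem}, Ann. Inst. Fourier \textbf{43} (1993), 1387--1405.

\bibitem{SUZ} L.~Szpiro, E.~Ullmo and S.~Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. \textbf{127} (1997), 337--347.

\bibitem{Vol91} J.~F.~Voloch, \emph{On the conjectures of Mordell and Lang in positive characteristics}, Invent. Math. \textbf{104} (1991), 643--646.

\bibitem{Vol95} J.~F.~Voloch, \emph{Diophantine approximation on abelian varieties in characteristic $p$}, Amer. J. Math. \textbf{117} (1995), 1089--1095.

\bibitem{XY} J.~Xie and X.~Yuan, \emph{Geometric Bogomolov conjecture in arbitrary characteristics}, Invent. Math. \textbf{229} (2022), 607--637.

\bibitem{Yam} K.~Yamaki, \emph{Non-density of small points on divisors on abelian varieties and the Bogomolov conjecture}, J. Amer. Math. Soc. \textbf{30} (2017), 1133--1163; numbering as in arXiv:1505.03665.

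\bibitem{Yuan} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.

\end{thebibliography}

\end{document}
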